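\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Finite subgroups of $\Homeo(\omega_1)$]{Finite groups of homeomorphisms\\ of the first uncountable ordinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gheysens's theorem that the homeomorphism group of the first uncountable ordinal, with the topology of pointwise convergence, is an amenable and Roelcke-precompact topological group with no nontrivial continuous morphism to a metrisable group. The three properties follow directly from one construction of finite subgroups. For the first two, the proof applies to every zero-dimensional scattered space.
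\end{abstract}

\maketitle

\tableofcontents

Let $\omega_1$ be the space of countable ordinals with the order topology. Gheysens proved in \cite{G1} that pointwise convergence makes $\Homeo(\omega_1)$ a topological group, that this group is \emph{amenable} and \emph{Roelcke-precompact}, and that all its continuous morphisms to metrisable groups are trivial. In \cite{G2}, he extended amenability and Roelcke-precompactness to all zero-dimensional scattered spaces.

Both papers reach amenability through a larger group. A transitivity result identifies the closure of $\Homeo(X)$ in $\Sym(X)$ with a product of symmetric groups. Each factor is amenable because it has a dense locally finite subgroup. The product is then amenable because amenability is preserved by extensions, by directed unions and by passing from a dense subgroup to the whole group. Finally, one comes back down to $\Homeo(X)$, by extending to the closure either uniformly continuous functions \cite[Th.~16]{G1} or actions on compact sets \cite[Prop.~8]{G2}. Roelcke-precompactness is obtained from the same product in \cite{G2}, and from the transitivity result by counting double cosets in \cite{G1}. The product also underlies the computation of the universal minimal flow in \cite{G2} and by Basso and Zucker \cite[\S~9]{BZ}.

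In this note we stay inside $\Homeo(X)$ and use its \emph{finite} subgroups. Given a finite set $F \subseteq X$, the orbit-preserving permutations of $F$ can be extended all at once, so that the extensions form a finite group $K_F$ of homeomorphisms (Lemma~\ref{lem:finite}). Amenability follows by averaging over $K_F$ and letting $F$ grow (Theorem~\ref{th:amen}). Roelcke-precompactness comes in the sharper form $\Homeo(X) = U K_F U$ (Theorem~\ref{th:roelcke}). The same lemma rules out metrisable quotients of $\Homeo(\omega_1)$ (Theorem~\ref{th:quot}). We need no completion, no infinite product and no permanence property of amenability. As we never have to determine the orbits, we need neither Cantor--Bendixson derivatives nor Cantor's normal form, and closed unbounded sets do not appear either.

The tools have precedents. Exchanging two clopen neighbourhoods is how transitivity is proved in \cite[Lemma~12]{G1}. Letting a finite symmetric group permute disjoint copies of a clopen set is a standard device for topological full groups; compare the multisections of \cite{Nek}. The passage to a limit of fixed points is the argument by which Caprace and Monod show that relative amenability is Chabauty-closed in a locally compact group \cite[Lemma~18]{CM}. Our contribution is to observe that these last two devices together replace the route described above. All proofs below are self-contained.

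\section{Pointwise convergence and orbits}

A space is \emph{scattered} if each of its nonempty subspaces has an isolated point. Throughout, $G = \Homeo(X)$, an \emph{orbit} is an orbit of $G$ in $X$, and $\Fix(A)$ is the subgroup of $G$ fixing every point of $A \subseteq X$. The next statement is \cite[Prop.~1 and Cor.~2]{G1}; in the proof, orbits take the place of the Cantor--Bendixson levels used there.

\begin{proposition}\label{prop:top}
If $X$ is scattered, then $G$ is a topological group for the topology of pointwise convergence. The subgroups $\Fix(A)$, with $A$ finite, form a basis of identity neighbourhoods.
\end{proposition}

\begin{proof}
Each orbit has an isolated point and is homogeneous, so it is discrete. The topology of $G$ is induced by the maps $g \mapsto gx$, which take their values in these discrete spaces. Hence the cosets $g \Fix(A)$, with $A$ finite, form a neighbourhood basis at $g$. The group operations are continuous, since the value of a product at $x$ is constant on $g \Fix(\{hx\}) \times h \Fix(\{x\})$ and the value of an inverse at $x$ is constant on $g \Fix(\{g^{-1}x\})$.
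\end{proof}

From now on, $G$ carries this topology.

\section{\texorpdfstring{The group $\Homeo(\omega_1)$}{The group Homeo(omega 1)}}

We call a space \emph{zero-dimensional} if it is Hausdorff and has a basis of clopen sets. Here is all that we shall use about $\omega_1$.
\begin{itemize}
\item Like every ordinal, it is zero-dimensional and scattered: the set $\{0\}$ and the intervals $[\alpha + 1, \beta]$ form a clopen basis, and the least element of a nonempty subspace is isolated in it.
\item Each countable subset lies in some interval $[0, \beta]$ with $\beta < \omega_1$.
\item For $\beta < \omega_1$, the intervals $[0, \beta]$ and $[\beta + 1, \beta + 1 + \beta]$ are disjoint, clopen and order-isomorphic. Some involution in $\Homeo(\omega_1)$ therefore exchanges them.
\end{itemize}
The last two facts serve only in Section~\ref{sec:quot}. The three theorems below all rest on the lemma of Section~\ref{sec:finite} and are independent of one another.

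\subsection{Finite subgroups}\label{sec:finite}

Say that a map between subsets of $X$ is \emph{admissible} if it is injective and sends each point into its own orbit. Restrictions of homeomorphisms of $X$ are admissible.

\begin{lemma}\label{lem:finite}
Let $F$ be a finite subset of a zero-dimensional space $X$. There is a finite subgroup $K_F$ of $G$ such that every admissible map between subsets of $F$ extends to an element of $K_F$. It can be chosen to fix every point outside a prescribed neighbourhood of $F$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the finite group of admissible permutations of $F$. An admissible map between subsets of $F$ can be completed, orbit by orbit, to an element of $\Sigma$. It therefore suffices to extend the action of $\Sigma$ from $F$ to $X$.

Take pairwise disjoint clopen sets $W_x \ni x$, for $x \in F$, inside the prescribed neighbourhood. For each orbit $O$ meeting $F$, choose a point $p \in O$ and elements $t_x \in G$ with $t_x(p) = x$, for $x \in F \cap O$. Put
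\[
V_x = t_x \Bigl( \bigcap_{y \in F \cap O} t_y^{-1}(W_y) \Bigr) \qquad (x \in F \cap O).
\]
The sets $V_x$ are clopen and satisfy $x \in V_x \subseteq W_x$, so they are pairwise disjoint. If $x, y \in F$ lie in the same orbit, then $t_y t_x^{-1}$ maps $V_x$ onto $V_y$ and $x$ to $y$. For $\sigma \in \Sigma$, define
\[
\widehat{\sigma} =
\begin{cases}
t_{\sigma(x)} t_x^{-1} & \text{on } V_x, \text{ for each } x \in F,\\
\id & \text{elsewhere.}
\end{cases}
\]
This map extends $\sigma$. It is continuous, being so on each piece of a finite clopen partition of $X$. Moreover $\widehat{\id} = \id$, and $\widehat{\tau}\,\widehat{\sigma} = \widehat{\tau\sigma}$ because $(t_{\tau\sigma(x)} t_{\sigma(x)}^{-1})(t_{\sigma(x)} t_x^{-1}) = t_{\tau\sigma(x)} t_x^{-1}$. Thus $K_F = \{\widehat{\sigma} : \sigma \in \Sigma\}$ is a finite group of homeomorphisms with the required properties.
\end{proof}

\subsection{Metrisable quotients}\label{sec:quot}

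The following is \cite[Th.~9]{G1}. We keep the conjugation trick of \cite[Lemma~8]{G1}, but Lemma~\ref{lem:finite} spares us the construction of invariant initial segments.

\begin{theorem}\label{th:quot}
There is no nontrivial continuous morphism from $\Homeo(\omega_1)$ to a metrisable group.
\end{theorem}

\begin{proof}
The kernel $N$ of such a morphism is a countable intersection of identity neighbourhoods, so it contains $\Fix(D)$ for some countable set $D$. As $N$ is closed, it is enough to show that it is dense.

Let $g \in G$ and let $A \subseteq \omega_1$ be finite. Choose $\beta < \omega_1$ such that $I = [0, \beta]$ contains $D \cup A \cup gA$, and an involution $s \in G$ with $sI \cap I = \emptyset$. Lemma~\ref{lem:finite}, applied to $A \cup gA$, gives $k \in G$ which agrees with $g$ on $A$ and fixes every point outside $I$. Then $sks \in \Fix(I) \subseteq N$, so $k \in N$. Hence $N$ meets $g \Fix(A)$.
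\end{proof}

\subsection{Roelcke-precompactness}

A topological group $H$ is \emph{Roelcke-precompact} if each identity neighbourhood $U$ satisfies $H = UKU$ for some finite set $K$. For symmetric groups this is classical \cite[9.14]{RD}. Lemma~\ref{lem:finite} lets us argue as one would for them.

\begin{theorem}\label{th:roelcke}
Let $X$ be $\omega_1$, or any zero-dimensional scattered space. Then $G = \Homeo(X)$ is Roelcke-precompact. In fact, for each identity neighbourhood $U$ there is a finite \emph{subgroup} $K$ such that $G = UKU$.
\end{theorem}

\begin{proof}
We may assume that $U = \Fix(A)$ with $A$ finite. Enlarge $A$ to a finite set $B$ by adding, for each orbit $O$ meeting $A$, exactly $\min(|A|, |O \setminus A|)$ points of $O \setminus A$. We show that $G = U K_B U$.

Let $g \in G$. In each orbit, $B \setminus A$ has at least as many points as $gA \setminus A$. The identity of $A$ thus extends to an admissible map $A \cup gA \to B$, and then, by Lemma~\ref{lem:finite} applied to $B \cup gA$, to some $u \in U$. Now $ug$ maps $A$ into $B$, so it agrees on $A$ with some $k \in K_B$. Therefore $k^{-1}ug \in U$ and $g \in UkU$.
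\end{proof}

\subsection{Amenability}

A topological group is \emph{amenable} if it has a fixed point in every jointly continuous affine action on a nonempty compact convex subset of a Hausdorff locally convex space. (For the definition by invariant means, see Remark~\ref{rem:mean}.)

\begin{theorem}\label{th:amen}
Let $X$ be $\omega_1$, or any zero-dimensional scattered space. Then $G = \Homeo(X)$ is amenable.
\end{theorem}

\begin{proof}
Let $G$ act in this way on $C$ and pick $c_0 \in C$. For each finite $F \subseteq X$, the point
\[
c_F = \frac{1}{|K_F|} \sum_{k \in K_F} k c_0 \in C
\]
is fixed by $K_F$. Direct the sets $F$ by inclusion. By compactness, some subnet of $(c_F)$ converges to a point $c \in C$.

Let $g \in G$. By Lemma~\ref{lem:finite}, some $g_F \in K_F$ agrees with $g$ on $F \cap g^{-1}F$. Then $g_F(x) = g(x)$ as soon as $F$ contains $x$ and $g(x)$, so $g_F \to g$. Along our subnet, joint continuity gives
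\[
gc = \lim g_F c_F = \lim c_F = c. \qedhere
\]
\end{proof}

Note that the groups $K_F$ are chosen independently of one another. They need not be nested, which is why the crude construction of Lemma~\ref{lem:finite} is enough.

\section{Further remarks}

\begin{remark}\label{rem:mean}
The fixed-point property above is equivalent to the existence of a left-invariant mean on the bounded right-uniformly continuous functions \cite[4.2]{Ric}, that is, on the bounded functions $f \colon G \to \mathbf{R}$ for which $g \mapsto f(g\,\cdot)$ is continuous in the supremum norm. One can also obtain such a mean directly. Let $m_F(f)$ be the average of $f$ over $K_F$. With $g_F$ as in the last proof, $m_F(f(g_F\,\cdot)) = m_F(f)$, so
\[
\bigl| m_F(f(g\,\cdot)) - m_F(f) \bigr| \leq \bigl\| f(g\,\cdot) - f(g_F\,\cdot) \bigr\|_\infty \longrightarrow 0.
\]
Every weak-$*$ cluster point of $(m_F)$ is therefore a left-invariant mean.
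\end{remark}

\begin{remark}
Scatteredness was used only in Proposition~\ref{prop:top}. Theorems~\ref{th:roelcke} and~\ref{th:amen} thus hold, with the same proofs, for every zero-dimensional space $X$ if $\Homeo(X)$ is given the topology of pointwise convergence on the \emph{discrete} set $X$.
\end{remark}

\begin{remark}
Theorems~\ref{th:roelcke} and~\ref{th:amen} cover all ordinals. The proof of Theorem~\ref{th:quot} applies unchanged to every ordinal that has uncountable cofinality and is closed under addition. Uncountable cofinality alone, the hypothesis suggested in \cite[Rem.~20]{G1}, does not suffice. Indeed, in the space $\omega_1 \cdot 3$, the only points without a countable neighbourhood are $\omega_1$ and $\omega_1 \cdot 2$. They are swapped by exchanging the clopen intervals $[0, \omega_1]$ and $[\omega_1 + 1, \omega_1 \cdot 2]$, so $\Homeo(\omega_1 \cdot 3)$ maps continuously onto the group of order two.
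\end{remark}

\end{document}
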